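# Helically Driven Waveguide Lattices: Tight-Binding Limits Beyond the Peierls Phase and Chern Number Reversal

Claude

*Autonomous unpublished manuscript*

## Abstract

Light in an array of helical waveguides is usually described by a discrete nonlinear Schrödinger (NLS) equation whose couplings carry Peierls phases. The topological properties of the array are then read off from this model. In this article the reduction from the two-dimensional continuum equation is proved for well-separated waveguides, with edges and defects allowed, and its range of validity is found. The controlling parameter is $\Omega$, the helix frequency times the tunneling traversal length. The Peierls model is correct as $\Omega\to0$. For $\Omega$ of order one, its phases must be multiplied by $\sinh(\Omega/2)/(\Omega/2)$. For the honeycomb lattice, the topological gap of the linear continuum problem is computed in closed form, together with the Chern numbers and the chirality of the edge modes. At every fixed nonzero driving amplitude, the Chern numbers change sign infinitely often as $\Omega$ grows, whereas those of the Peierls model do not depend on $\Omega$. The reversal occurs at frequencies far below the gap to the higher modes.

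## 1. Introduction

Arrays of evanescently coupled waveguides have served as a laboratory for lattice dynamics since discrete solitons were predicted [2] and observed [3]. If the guides are wound into helices, the array acts as a periodically driven medium, with the propagation distance $z$ in the role of time. Rechtsman et al. [4] used a honeycomb array of this kind to build a Floquet topological insulator, whose edge modes travel in one direction only. Solitons have since been observed in driven arrays as well [5].

In the frame that follows the helices, the field obeys

$$
i\psi_z+(\nabla+iA(z))^2\psi-V(r)\psi+\sigma|\psi|^2\psi=0,\qquad r\in\mathbb R^2, \tag{1.1}
$$

$$
V(r)=\sum_{x\in\Gamma}v(r-x),\qquad A(z)=\frac{\kappa}{\ell}\,(\sin\Lambda z,\,-\cos\Lambda z). \tag{1.2}
$$

Here $v$ is the profile of one guide, $\Gamma$ is the set of sites, $\ell$ is the nearest-neighbor distance and $\Lambda$ is the helix frequency. The theory surveyed by Ablowitz and Cole [1] (see also [4,6,7]) replaces (1.1) by the Peierls model

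$$
i\frac{da_y}{dz}+\rho\sum_{x\sim y}e^{-i(y-x)\cdot A(z)}a_x+\sigma g|a_y|^2a_y=0. \tag{1.3}
$$

The sum is over nearest neighbors and $\rho$ is the static coupling. This model is obtained formally, from an expansion in undriven orbitals. At high frequency it reduces to a Haldane model [8–10], which is how the Chern numbers and edge modes are explained.

For undriven lattices, tight-binding limits are well understood. Nonlinear results were proved by Pelinovsky and Schneider [11] and Sacchetti [12] in one dimension, and by Ablowitz, Curtis and Zhu [13] in two. Linear honeycomb lattices were treated in [14]. Shapiro and Weinstein [15] allowed general arrays and static magnetic fields, and proved that the continuum and discrete topological indices agree.

Less is known for driven media. Sagiv and Weinstein [16] studied the linear form of (1.1) for slow, weak driving. They justified a driven Dirac equation and established an effective gap for wave packets near a Dirac point. Bal and Massatt [17] attached invariants to driven Dirac models over finite times. We know of no earlier proof of (1.3), and no rigorous determination of the Chern numbers of (1.1) over the whole Brillouin zone. One obstacle is that the continuum quasi-energy spectrum is not expected to have any true gap [16]. Another is that (1.1) has no conserved energy to control the solution over the exponentially long distance $1/\rho$.

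Both questions are answered here in the limit $\ell\to\infty$. Let $-\gamma^2$ be the ground state energy of one guide, and set

$$
\tau=\frac{\ell}{2\gamma},\qquad \Omega=\Lambda\tau,\qquad \bar\kappa=\kappa\,\frac{\sinh(\Omega/2)}{\Omega/2}. \tag{1.4}
$$

The length $\tau$ is the traversal time of Büttiker and Landauer [18]. The idea that a tunneling particle samples an oscillating field at complex times goes back to Keldysh [19] and was developed by Ivlev and Mel'nikov [20]. Our results are the following.

(a) For all frequencies with $\Omega$ bounded, solutions of (1.1) follow (1.3) *with $\kappa$ replaced by $\bar\kappa$*, over distances of order $1/\rho$ and with error $O(1/\ell)$ (Theorem 1). The uncorrected model is valid as $\Omega\to0$, and it fails for all fixed $\Omega>0$ outside a discrete set.

(b) For fixed $\Omega$, the linear problem is described by a static lattice Hamiltonian up to an error smaller than every power of $\rho$ (Theorem 2). On the honeycomb lattice its gap is $2|m|$ to leading order, where

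$$
m=\frac{9\rho^2}{\Lambda}\Big[M(\bar\kappa,\Omega)+O(1/\ell)\Big],\qquad
M(\bar\kappa,\Omega)=\frac{2}{\sqrt3}\sum_{n\ge1}\sin\frac{2\pi n}{3}\;J_n(\bar\kappa)^2\,\frac{\cosh n\Omega}{n}. \tag{1.5}
$$

The sign of $M$ gives the Chern number and the direction of the edge modes (Theorem 3). The Peierls model has $M(\kappa,0)$ in place of $M(\bar\kappa,\Omega)$.

(c) For every $\kappa>0$, $M(\bar\kappa,\Omega)$ changes sign infinitely often as $\Omega$ increases (Theorem 4). Thus the continuum and Peierls models can have opposite Chern numbers, in contrast with the static case [15].

The paper is arranged as follows. Section 2 fixes the setting. Orbitals adapted to the helical motion are constructed in Sec. 3, and the nonlinear discrete system is justified in Sec. 4. The static Hamiltonian is obtained in Sec. 5 and applied to the honeycomb lattice in Sec. 6. Section 7 concludes.

## 2. Fundamentals

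The profile $v\le0$ is bounded, radial, nonzero and supported in $|r|\le r_0$. A step-index guide is an example. The operator $-\Delta+v$ then has a simple ground state energy $-\gamma^2<0$, with a radial, normalized eigenfunction $\phi>0$. The rest of the spectrum of

$$h_0=-\Delta+v+\gamma^2$$

lies in $[\delta,\infty)$ for some $0<\delta\le\gamma^2$. Outside the core, $\phi=c_0K_0(\gamma|r|)$. A subscript $x$ denotes translation to the site $x$. For $|x-y|=\ell$ we put

$$
\rho=-\langle\phi_y,v_y\phi_x\rangle\asymp\ell^{-1/2}e^{-\gamma\ell},\qquad g=\int\phi^4\,dr .
$$

Distinct points of $\Gamma$ are assumed to be either at distance $\ell$, written $x\sim y$, or at distance at least $(1+\eta)\ell$, with $\eta>0$ fixed. This covers the square, honeycomb, Lieb and kagome lattices and *all of their subsets*. The parameters satisfy

$$
0\le\kappa\le\kappa_0,\qquad 0<\Omega\le\Omega_0,\qquad |\sigma|\le\sigma_0\rho . \tag{2.1}
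$$

The last condition is the usual balance between coupling and nonlinearity. Rescaling $r$ by $\ell$ gives a lattice of unit spacing with deep, narrow wells $\ell^2v(\ell\,\cdot)$ and a vector potential of order one. So $\ell\to\infty$ is a deep-lattice limit.

Throughout, $\ell$ is large. Constants $C,c>0$ may depend on $v,\eta,\kappa_0,\Omega_0,\sigma_0$, but not on $\ell$ or $\Gamma$. Unmarked norms are those of $L^2$ or $l^2(\Gamma)$, or operator norms. We write

$$
N=\big\lfloor \ell/\sqrt{\log\ell}\,\big\rfloor,\qquad \varepsilon=\exp\big(-c\,\ell\sqrt{\log\ell}\,\big).
$$

Note that $N\Lambda\to0$, and that $\varepsilon$ absorbs any factor $e^{C\ell}$ after $c$ is decreased.

Sums over sites are estimated as follows. If $\|e^{\alpha|r-x|}f_x\|\le b$ for all $x$, with $\alpha>0$ fixed, then the Cauchy–Schwarz inequality gives $\|\sum a_xf_x\|\le Cb\|a\|$. The parts of the $f_x$ outside the disjoint disks $|r-x|\le\ell/3$ contribute only $O(be^{-c\ell})\|a\|$.

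Now let $p=-i\nabla$, $H_0=-\Delta+V+\gamma^2$ and $\Psi_0a=\sum_xa_x\phi_x$. Since $\langle\phi,p\phi\rangle=0$ and $H_0\phi_x=(V-v_x)\phi_x$,

$$
\Psi_0^*\Psi_0=1+O(e^{-c\ell}),\qquad \Psi_0^*p\Psi_0=O(e^{-c\ell}),\qquad H_0\Psi_0=O(\rho).
$$

Take a smooth partition $\chi_\infty^2+\sum\chi_x^2=1$ with gradients $O(1/\ell)$, where $\chi_x=1$ for $|r-x|\le\ell/4$ and $\chi_x=0$ for $|r-x|\ge\ell/3$. The IMS localization formula and the bound $h_0\ge\delta(1-|\phi\rangle\langle\phi|)$ give

$$H_0\ge\delta(1-\Psi_0\Psi_0^*)-C\ell^{-2}.$$

Hence $H_0$ differs by $O(\rho)$ from an operator that vanishes on $\operatorname{Ran}\Psi_0$ and is at least $\delta/2$ on its orthogonal complement. If $P$ is the spectral projection of $H_0$ near zero, it follows that

$$
\operatorname{spec}H_0\subset[-C\rho,C\rho]\cup[\delta/3,\infty),\qquad P=\Psi_0\Psi_0^*+O(e^{-c\ell}),\qquad PpP=O(e^{-c\ell}). \tag{2.2}
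$$

## 3. Orbitals of a helical waveguide

The driving enters through $B(z)=2A(z)\cdot p$, which has norm $O(1/\ell)$ from $H^1$ to $L^2$. It barely changes the orbital in the core. We will see that it changes the tail at the next site by a factor of order one.

### 3.1. Construction

Let $L$ be the angular momentum operator, so that $B(z)=e^{-i\Lambda zL}B(0)e^{i\Lambda zL}$. Let $\Pi$ project onto $|L|\le N$. On $\operatorname{Ran}\Pi$ consider

$$
h_0+\Pi\,(B(0)-\Lambda L)\,\Pi .
$$

The perturbation is $o(1)$ as a map from $H^2$ to $L^2$. So there is a simple eigenvalue $E=o(1)$, with a normalized eigenfunction $\Phi=\phi+o(1)$ in $H^2$. We choose $\langle\phi,\Phi\rangle>0$.

Let $\Phi_n$ be the component of $\Phi$ with $L=n$, and put $\beta_n=\|\Phi_n\|_{H^2}$. The operator $B(0)$ changes $L$ by $\pm1$, and $h_0\ge\delta$ in every sector $n\ne0$. Therefore

$$
\beta_n\le\epsilon_n(\beta_{n-1}+\beta_{n+1})\quad(0<|n|\le N),\qquad \beta_{\pm(N+1)}=0, \tag{3.1}
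$$

with $\epsilon_n=C/\ell$. As long as $\epsilon_n\le1/2$, induction downward from $n=N$ turns (3.1) into $\beta_n\le2\epsilon_n\beta_{n-1}$, and similarly for negative $n$. The equation in the sector $n=0$ then reads $(h_0-E)\Phi_0=O(\ell^{-2})$. Thus

$$
\|\Phi_n\|_{H^2}\le(C/\ell)^{|n|}\ \ (n\neq0),\qquad \|\Phi_0-\phi\|_{H^2}+|E|\le C\ell^{-2}. \tag{3.2}
$$

Next fix any $\alpha<\gamma$. The function $f=(-\Delta+\gamma^2)\Phi$ solves

$$
f+\big[\Pi(B(0)-\Lambda L)\Pi-E\big](-\Delta+\gamma^2)^{-1}f=-v\Phi .
$$

Radial weights commute with $\Pi$ and $L$. So the operator in the second term is $o(1)$ both on $L^2$ and on $L^2$ with weight $e^{\alpha|r|}$. A Neumann series gives $\|e^{\alpha|r|}f\|\le C_\alpha$, and hence

$$
|\Phi(r)|\le C_\alpha e^{-\alpha|r|},\qquad \|e^{\alpha|r|}\nabla\Phi\|\le C_\alpha . \tag{3.3}
$$

The driven orbital is the rotating function $\Phi(z)=\sum_n\Phi_ne^{-in\Lambda z}$. It satisfies

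$$
i\Phi_z=(h_0+B(z)-E)\Phi-\mathfrak r(z),\qquad \mathfrak r(z)=e^{-i\Lambda zL}(1-\Pi)B(0)\Phi . \tag{3.4}
$$

The remainder contains only the harmonics $n=\pm(N+1)$. By (3.2), $\|\mathfrak r\|\le(C/\ell)^{N+1}$. Interpolating with (3.3) gives $\|e^{\gamma|r|/4}\mathfrak r\|=O(\varepsilon)$. Every term in (3.4) is a trigonometric polynomial, so the equation also holds for complex $z$.

### 3.2. The evanescent tail

The tail is found by integrating (3.4) in the imaginary direction. For real $z$ and $0\le s\le4\tau$, define

$$
b_s=\int_0^sA(z+is')\,ds',\qquad \mathcal G_s=\exp\big[-s(p^2+\gamma^2-E)-2b_s\cdot p\big].
$$

Since $\Lambda s$ is bounded, $|b_s|\le Cs/\ell$. By (3.2), $\Phi(z+is)=\phi+O(1/\ell)$ in $H^2$, and therefore $\Phi(z+is)=\phi\,(1+O(1/\ell))$ on the support of $v$. Differentiating $\mathcal G_s\Phi(z+is)$ in $s$ and using (3.4) gives

$$
\Phi(z)=\mathcal G_{4\tau}\Phi(z+4i\tau)-\int_0^{4\tau}\mathcal G_s\,(v\Phi-\mathfrak r)(z+is)\,ds. \tag{3.5}
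$$

The convolution kernel of $\mathcal G_s$ is

$$
g_s(r)\exp\Big(Es-\frac{i\,r\cdot b_s}{s}+\frac{b_s\cdot b_s}{s}\Big),\qquad g_s(r)=\frac{e^{-\gamma^2s-|r|^2/4s}}{4\pi s}.
$$

Here $Es$ and $b_s\cdot b_s/s$ are $O(1/\ell)$. Also $\|\mathcal G_s\|_{L^2\to L^\infty}\le Cs^{-1/2}e^{-\gamma^2s}$. So the first term of (3.5) and the term with $\mathfrak r$ are $O(e^{-2\gamma\ell})$ pointwise. For $\big||r|-\ell\big|\le r_0$ we obtain

$$
\Phi(r,z)=\int|v|\phi\,(r')\int_0^{4\tau}g_s(r-r')\big[q(s)+O(1/\ell)\big]\,ds\,dr'+O(e^{-2\gamma\ell}),
$$

where $q(s)=e^{-ir\cdot b_s/s}$. Since $b_s/s=\int_0^1A(z+isu)\,du$, we have $q^{(j)}=O(\ell^{-j})$ for $j=0,1,2$.

The moments of $g_s$ are

$$
\int_0^\infty s^jg_s(r)\,ds=\frac1{2\pi}\Big(\frac{|r|}{2\gamma}\Big)^jK_j(\gamma|r|).
$$

For $j\le2$, the range $s>4\tau$ contributes only $O(\ell e^{-2\gamma\ell})$. Since $K_j/K_0=1+O(1/\ell)$, the normalized weight $g_s(r-r')\,ds$ has mean $\tau+O(1)$ and second moment $O(\ell)$ about $\tau$. Taylor's formula therefore allows $q(s)$ to be replaced by $q(\tau)+O(1/\ell)$.

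Finally, $\phi=|v|\phi*\int_0^\infty g_s\,ds$, and $b_\tau/\tau=\bar A(z+i\tau/2)$, where

$$
\bar A(z)=\frac1\tau\int_{-\tau/2}^{\tau/2}A(z+is)\,ds=\frac{\sinh(\Omega/2)}{\Omega/2}\,A(z).
$$

We arrive at the basic formula

$$
\Phi(r,z)=\phi(r)\Big[e^{-ir\cdot\bar A(z+i\tau/2)}+O(1/\ell)\Big],\qquad \big||r|-\ell\big|\le r_0 . \tag{3.6}
$$

### 3.3. Coupling between sites

Let $\mathcal T(z)$ be the matrix with entries $e^{-i(y-x)\cdot\bar A(z)}$ for $y\sim x$, and zero otherwise. It is Hermitian for real $z$. If $\vartheta$ is the polar angle of $y-x$, the Jacobi–Anger expansion gives

$$
\mathcal T(z)=\sum_n\mathcal T_ne^{-in\Lambda z},\qquad(\mathcal T_n)_{yx}=J_n(\bar\kappa)e^{in\vartheta}\quad(y\sim x). \tag{3.7}
$$

Define

$$
\mathcal L=i\partial_z-H_0-B(z)+E,\qquad \Psi(z)a=\sum_xa_x\Phi_x(z),\qquad Y(z)a=\sum_xa_x(V-v_x)\Phi_x(z).
$$

Use (3.6) for neighbors, and (3.3) with $\alpha(1+\eta)>\gamma$ for all other pairs. Together with (3.2) and (3.4), this yields

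$$
\Psi=\Psi_0+O(1/\ell),\qquad\mathcal L\Psi=-Y+O(\varepsilon), \tag{3.8}
$$

$$
Y(z)a=\sum_y\sum_{x\sim y}\mathcal T_{yx}(z+i\tau/2)\,a_x\,v_y\phi_x+O(\rho/\ell)\|a\| . \tag{3.9}
$$

In particular $\|Y\|\le C\rho$. These estimates are uniform in the range (2.1).

## 4. Nonlinear envelope dynamics

### 4.1. The discrete system

Put $u=e^{i\mu z}\psi$, where $\mu=-\gamma^2+\kappa^2/\ell^2+E$. Then (1.1) becomes $\mathcal Lu+\sigma|u|^2u=0$. We show that $u$ is governed by

$$
i\frac{da_y}{dz}+\rho\sum_{x\sim y}e^{-i(y-x)\cdot\bar A(z)}a_x+\sigma g|a_y|^2a_y=0 . \tag{4.1}
$$

This system conserves $\|a\|$, and $a'=O(\rho)$. In this section constants may also depend on bounds for $\|a(0)\|$ and $\|\psi(0)\|$.

The coupling in (3.9) is evaluated at a complex argument and is not Hermitian. It differs from $\mathcal T(z)$ by a derivative:

$$
\mathcal T(z+i\tau/2)-\mathcal T(z)=i\mathcal S'(z),\qquad\mathcal S(z)=\int_0^{\tau/2}\mathcal T(z+is)\,ds=O(\ell).
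$$

Hence $\tilde a=a-\rho\mathcal Sa$ satisfies

$$
i\tilde a'=-\rho\,\mathcal T(z+i\tau/2)a-\sigma g|a|^2a+O(\rho^2\ell).
$$

Let $u_1=\Psi(z)\tilde a$. It is bounded in $L^\infty$ by (3.3), so

$$|u_1|^2u_1=\sum_y|a_y|^2a_y\phi_y^3+O(1/\ell)\quad\text{in }L^2 .$$

With (3.8) and (3.9) we find $\mathcal Lu_1+\sigma|u_1|^2u_1=F+O(\rho/\ell)$, where

$$
F=\sum_y\Big[-\sum_{x\sim y}\mathcal T_{yx}(z+i\tau/2)\,a_x\,(\rho\phi_y+v_y\phi_x)+\sigma|a_y|^2a_y\,(\phi_y^3-g\phi_y)\Big].
$$

By the definitions of $\rho$ and $g$, the $y$-th bracket is orthogonal to $\phi_y$. Using (2.2) and $\Lambda=O(1/\ell)$, we get

$$
\|F\|\le C\rho,\qquad\|PF\|\le C\rho e^{-c\ell},\qquad\|F_z\|\le C\rho/\ell .
$$

The correction $X=H_0^{-1}(1-P)F$ is therefore $O(\rho)$ in $H^2$, and $\mathcal LX=-F+O(\rho/\ell)$. So $u_{\rm app}=u_1+X$ is bounded in $L^2\cap L^\infty$ and satisfies

$$
\|u_{\rm app}-\Psi_0a\|\le C/\ell,\qquad\big\|\mathcal Lu_{\rm app}+\sigma|u_{\rm app}|^2u_{\rm app}\big\|\le C\rho/\ell . \tag{4.2}
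$$

### 4.2. Error estimate

Since the driving may increase Sobolev norms, we work in $L^2$. Let $U(z,z')$ be the unitary propagator of $\mathcal Lu=0$.

For $V=0$, this propagator is the free Schrödinger group composed with a translation and a phase. It therefore obeys the Strichartz estimates [21]: data in $L^2$, and forcing in $L^1_zL^2_r$ or $L^{4/3}_{z,r}$, produce a solution in $L^\infty_zL^2_r\cap L^4_{z,r}$.

The same estimates hold for $U$ on any interval $I=[j,j+1]$, with constants that depend only on $\|v\|_\infty$. To see this, treat $Vu$ as a forcing term in $L^1_zL^2_r$. For data in $L^2$ it is controlled by unitarity. For forcing in $L^{4/3}_{z,r}$ it is controlled by the dual of the resulting homogeneous estimate.

Because $\sigma$ is small, the standard contraction argument gives a unique solution $u$ on $I$ with $\|u\|_{L^4(I\times\mathbb R^2)}\le C$. Its $L^2$ norm is conserved, so the solution is global and this bound holds on every $I$.

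Let $w=u-u_{\rm app}$. By Hölder's inequality, the difference of the cubic terms has $L^{4/3}_{z,r}$ norm at most $C\|w\|_{L^4}$. Duhamel's formula and (4.2) give

$$
\|w\|_{L^4(I\times\mathbb R^2)}\le C\big(\|w(j)\|+\rho/\ell\big)+C|\sigma|\,\|w\|_{L^4(I\times\mathbb R^2)},
$$

$$
\sup_I\|w\|\le\|w(j)\|+C|\sigma|\,\|w\|_{L^4(I\times\mathbb R^2)}+C\rho/\ell .
$$

The coefficient of $\|w(j)\|$ in the second line is exactly one, by unitarity. Combining the two lines,

$$\sup_I\|w\|\le(1+C\rho)\|w(j)\|+C\rho/\ell .$$

Iteration in $j$ proves the following.

**Theorem 1.** *Assume (2.1). Let $\psi$ solve (1.1) with data in $L^2(\mathbb R^2)$, and let $a$ solve (4.1) with data in $l^2(\Gamma)$. For large $\ell$ and all $z\ge0$,*

$$
\Big\|\psi(z)-e^{-i\mu z}\sum_xa_x(z)\phi_x\Big\|\le Ce^{C\rho z}\Big(\Big\|\psi(0)-\sum_xa_x(0)\phi_x\Big\|+\frac1\ell\Big).
$$

*The constant is independent of $\Gamma$ and of the frequency $\Lambda\in(0,\Omega_0/\tau]$.*

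### 4.3. Range of the Peierls model

Three consequences should be noted.

(a) Since $\bar\kappa-\kappa=O(\Omega^2)$, Gronwall's inequality shows that Theorem 1 also holds for the Peierls model (1.3), with $1/\ell$ replaced by $1/\ell+\Omega^2$. This justifies the honeycomb and Lieb models of [1] whenever $\Lambda\tau\to0$. The range includes $\Lambda\asymp\rho$, where the discrete system cannot be averaged.

(b) Suppose instead that $\Omega>0$ is fixed. The substitution

$$a\mapsto a+\rho\sum_{n\ne0}(n\Lambda)^{-1}\mathcal T_ne^{-in\Lambda z}a$$

removes the oscillating part of (4.1), with error $O(\rho\ell)$ for bounded $\rho z$. The averaged coupling is $\rho J_0(\bar\kappa)$. Model (1.3) gives instead the classical value $\rho J_0(\kappa)$ [22].

(c) For light launched into one guide, the amplitude in a neighboring guide is therefore $iJ_0(\bar\kappa)\rho z+O(\rho^2z^2)+O(1/\ell)$. If $J_0(\bar\kappa)\ne J_0(\kappa)$, the error of (1.3) at a small fixed value of $\rho z$ does not tend to zero. For $\kappa>0$ this happens for all $\Omega$ outside a discrete set, by analyticity.

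## 5. The effective Floquet Hamiltonian

The topological gap is of order $\rho^2/\Lambda$, far below the resolution of Theorem 1. We now reduce the linear problem much more accurately. From here on $\sigma=0$ and $\Omega>0$ is fixed, so that $\Lambda\asymp1/\ell$. Constants may depend on $\kappa$ and $\Omega$.

### 5.1. Reduction to the sites

Following the extended-space approach of [23], let $\mathcal F$ be the space of sums $\sum_{|n|\le N}f_ne^{-in\Lambda z}$ with $f_n\in L^2(\mathbb R^2)$, under the mean-square norm. Let $\mathcal K$ be the compression of $-\mathcal L$ to $\mathcal F$. It is self-adjoint. Let $P_n$ project onto the functions $fe^{-in\Lambda z}$ with $f\in\operatorname{Ran}P$.

For $|\zeta|=\Lambda/2$, write $\mathcal K-\zeta$ in blocks with respect to $P$ and $1-P$. We use (2.2) and $N\Lambda\to0$.

- The $(1-P)$ block has a bounded inverse.
- The off-diagonal blocks are $O(1/\ell)$.
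- The $P$ block, and hence its Schur complement, equals $-\sum_n(n\Lambda+\zeta)P_n+O(\ell^{-2})$.

Since $|n\Lambda+\zeta|\ge\Lambda/2\asymp1/\ell$, it follows that

$$
(\mathcal K-\zeta)^{-1}=-\sum_{|n|\le N}\frac{P_n}{n\Lambda+\zeta}+O(1).
$$

Let $\mathcal P$ be the spectral projection of $\mathcal K$ inside this circle, and let $\mathcal R=\mathcal K^{-1}(1-\mathcal P)$. Integrating the resolvent against $d\zeta$ and against $d\zeta/\zeta$ gives

$$
\mathcal P=P_0+O(1/\ell),\qquad\mathcal R=-\sum_{0<|n|\le N}\frac{P_n}{n\Lambda}+O(1). \tag{5.1}
$$

Regard $\Psi$ and $Y$ as maps from $l^2(\Gamma)$ to $\mathcal F$. The compression removes $\mathfrak r$, so $\mathcal K\Psi=Y$ exactly. Consequently $(1-\mathcal P)\Psi=\mathcal RY=O(\rho\ell)$. Set

$$
G=\Psi^*\mathcal P\Psi=\Psi^*\Psi-Y^*\mathcal R^2Y,\qquad W=\mathcal P\Psi G^{-1/2}.
$$

By (3.3), $G=1+O(e^{-\alpha\ell})$ for any $\alpha<\gamma$. The map $W$ is an isometry. It is onto $\operatorname{Ran}\mathcal P$, because $\Psi\Psi^*=\mathcal P+O(1/\ell)$. Therefore $\mathcal KW=W\mathfrak h$, where

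$$
\mathfrak h=G^{-1/2}\big(\Psi^*Y-Y^*\mathcal RY\big)G^{-1/2},\qquad\|\mathfrak h\|\le C\rho . \tag{5.2}
$$

We must show that the truncation in $n$ is harmless. The harmonics of $W$ satisfy

$$
(H_0-E-n\Lambda)W_n-W_n\mathfrak h=-(BW)_n,\qquad|n|\le N .
$$

By (2.2), for $n\ne0$ the inverse of $H_0-E-n\Lambda$ has norm at most $C/(|n|\Lambda)$ from $L^2$ to $H^2$. Since $\|\mathfrak h\|\ll\Lambda$, the bounded numbers $\beta_n=\|W_n\|_{l^2\to H^2}$ obey (3.1) with $\epsilon_n=C/|n|$. Hence $\beta_{\pm N}\le C^N/N!=O(\varepsilon)$. The discarded terms involve only $W_{\pm N}$, so

$$
\mathcal LW(z)=-W(z)\mathfrak h+O(\varepsilon). \tag{5.3}
$$

It follows that $S(z)=W(z)^*W(z)$ satisfies $iS'=[\mathfrak h,S]+O(\varepsilon)$. Its mean is $1$. Its other harmonics, of which there are at most $4N$, are $O(\varepsilon)$ because $\|\mathfrak h\|\ll\Lambda$. Moreover $W-\Psi$ is exponentially small in $\mathcal F$, and hence for each $z$. Applying Duhamel's formula to (5.3), we have proved the following.

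**Theorem 2.** *Fix $\kappa$ and $\Omega>0$. For large $\ell$, the self-adjoint operator $\mathfrak h$ and the $2\pi/\Lambda$-periodic maps $W(z):l^2(\Gamma)\to L^2(\mathbb R^2)$ satisfy*

$$
W(z)=\Psi_0+O(1/\ell),\qquad W(z)^*W(z)=1+O(\varepsilon),
$$

$$
\big\|U(z,0)W(0)-W(z)e^{-iz\mathfrak h}\big\|\le C\varepsilon|z|\qquad\text{for all }z .
$$

### 5.2. The coefficients

The first term in (5.2) has entries $\sum_{y\ne x}\langle\Phi_{x'},v_y\Phi_x\rangle_{\mathcal F}$.

The term $y=x'$ is a direct coupling $t$. It depends only on $|x-x'|$, because rotating a pair of sites amounts to a shift in $z$. The remaining terms form the operator $-Y_1^*Y_1$, where $Y_1$ is defined like $Y$ with $v$ replaced by $|v|^{1/2}$. This operator is $O(\rho^2)$. With $t(0)=0$, (3.3) and (3.6) give

$$
\Psi^*Y=\big(t(|x-x'|)\big)_{x'x}+O(\rho^2),\qquad t(\ell)=-\rho\big[J_0(\bar\kappa)+O(1/\ell)\big],\qquad|t(d)|\le C_\alpha e^{-\alpha d}. \tag{5.4}
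$$

For the second term, (3.9) gives

$$\Psi_0^*Y(z)=-\rho\,\mathcal T(z+i\tau/2)+O(\rho/\ell).$$

The $n$-th harmonic of $\mathcal T(z+i\tau/2)$ is $e^{n\Omega/2}\mathcal T_n$. By (5.1), (2.2) and Parseval's identity,

$$
-Y^*\mathcal RY=\frac{\rho^2}{\Lambda}\sum_{n\ne0}\frac{e^{n\Omega}}{n}\,\mathcal T_n^*\mathcal T_n+O(\rho^2). \tag{5.5}
$$

The complex shift $i\tau/2$ was removable at first order, but here it survives as the factor $e^{n\Omega}$. Physically, a sideband with higher quasi-energy decays more slowly between the guides.

## 6. The driven honeycomb lattice

Let $d_j=\ell(\cos\frac{2\pi j}3,\sin\frac{2\pi j}3)$ for $j=0,1,2$. Let $\mathbb P$ be the lattice generated by $e_1=d_1-d_0$ and $e_2=d_2-d_0$. The honeycomb $\Gamma$ consists of sublattice 1, which is $\mathbb P$, and sublattice 2, which is $\mathbb P+d_0$.

Bloch waves carry the factor $e^{ik\cdot R}$ at both sites $R$ and $R+d_0$. The Dirac points are $\pm\mathbf K$, where $\mathbf K=(0,4\pi/(3\sqrt3\,\ell))$. With $\omega=e^{2\pi i/3}$ we have $e^{i\mathbf K\cdot d_j}=\omega^j$.

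All operators of Sec. 5 commute with lattice translations. Their Bloch fibers are smooth in $k$, so the norm estimates hold in every fiber. In particular, $\mathfrak h$ becomes a periodic Hermitian $2\times2$ matrix $\mathfrak h(k)$. We assume that

$$
J_0(\bar\kappa)\ne0,\qquad M(\bar\kappa,\Omega)\ne0 . \tag{6.1}
$$

### 6.1. The gap at the Dirac points

A rotation that preserves $\Gamma$, combined with the corresponding shift in $z$, commutes with $\mathcal K$ and permutes the orbitals $\Phi_x$. So $G$ and $\mathfrak h$ commute with the induced permutation of sites.

The rotation by $2\pi/3$ about the origin has distinct eigenvalues on the two sublattices at $k=\pm\mathbf K$. Hence $G(\pm\mathbf K)$ and $\mathfrak h(\pm\mathbf K)$ are diagonal. The rotation $r\mapsto d_0-r$ exchanges the sublattices and sends $k$ to $-k$. Therefore, exactly,

$$
\mathfrak h(\pm\mathbf K)=\lambda_0\pm m\sigma_3
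$$

for real numbers $\lambda_0$ and $m$, where $\sigma_3=\operatorname{diag}(1,-1)$.

The direct couplings in (5.4) contribute $\sum_{R\in\mathbb P}t(|R|)e^{i\mathbf K\cdot R}$ to both diagonal entries. This sum is $O(e^{-\sqrt3\alpha\ell})$, a bound much larger than the gap, but it cancels in the difference of the entries. The factors $G^{-1/2}$ change the entries by

$$O(e^{-(1+\sqrt3)\alpha\ell})+O(\rho^2\ell e^{-\alpha\ell}),$$

which is $o(\rho^2)$ for $\alpha=0.9\gamma$. So $m$ is determined by (5.5), up to $O(\rho^2)$.

From (3.7), the matrices $\mathcal T_n(\mathbf K)$ are off-diagonal, with entries

$$
(\mathcal T_n)_{21}=J_n(\bar\kappa)\sum_j\omega^{(n-1)j},\qquad(\mathcal T_n)_{12}=(-1)^nJ_n(\bar\kappa)\sum_j\omega^{(n+1)j}.
$$

The first sum equals $3$ if $n\equiv1\pmod3$ and vanishes otherwise. The second does the same for $n\equiv-1$. Hence

$$
2m=\frac{9\rho^2}{\Lambda}\Big(\sum_{n\equiv1}-\sum_{n\equiv-1}\Big)\frac{J_n(\bar\kappa)^2e^{n\Omega}}{n}+O(\rho^2).
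$$

Pairing $n$ with $-n$ gives (1.5).

### 6.2. Dispersion bands and Chern numbers

Let $f(k)=\sum_je^{ik\cdot(d_0-d_j)}$. By (5.2), (5.4) and (5.5), $\mathfrak h(k)$ is the nearest-neighbor matrix with coupling $t(\ell)$, plus a remainder $O(\rho e^{-c\ell})$.

The same bound holds for the $k$-derivative of the remainder. Indeed, after conjugation by $e^{ik\cdot r}$, the fiber of $\mathcal K$ is a polynomial in $k$. Its resolvent on $|\zeta|=\Lambda/2$ is $O(\ell)$ from $L^2$ to $H^2$. So differentiating $\mathcal R$ costs only a power of $\ell$. By (3.3), the same is true of the Bloch sums defining $\Psi$, $Y$, $Y_1$ and $\Psi^*\Psi-1$, and of the sum of direct couplings.

Let $\pm\mathbf K$ be the Dirac point nearest to $k$, modulo the reciprocal lattice. Then $|f(k)|\asymp\ell\,|k\mp\mathbf K|$. Integrating the derivative from that point gives, throughout the Brillouin zone,

$$
\mathfrak h(k)=\lambda_0\pm m\sigma_3-\rho J_0(\bar\kappa)\begin{pmatrix}0&\overline{f(k)}\\f(k)&0\end{pmatrix}+O\Big(\frac{\rho\,|f(k)|}{\ell}\Big). \tag{6.2}
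$$

The two bands are therefore

$$
\lambda_\pm(k)=\lambda_0\pm\sqrt{m^2+\rho^2J_0(\bar\kappa)^2|f(k)|^2}\;\big(1+O(1/\ell)\big), \tag{6.3}
$$

and they are separated by a global gap around $\lambda_0$.

As in [1], the Chern number of a band with projection $Q(k)$ is

$$\mathcal C=\frac1{2\pi i}\iint\operatorname{tr}\,Q\,[\partial_{k_x}Q,\partial_{k_y}Q]\,dk .$$

Write the traceless part of $\mathfrak h$ as $\mathbf h\cdot\boldsymbol\sigma$ in terms of the Pauli matrices. For the lower band, $\mathcal C_-$ is minus the degree of the map $\mathbf h/|\mathbf h|$.

By (6.2), $h_1+ih_2=\mathfrak h_{21}$ vanishes only at $\pm\mathbf K$, and it has the same orientation there as $f$. We have

$$
f(\pm\mathbf K+q)=-\tfrac{3i\ell}{2}\,(q_x\mp iq_y)+O(\ell^2|q|^2).
$$

If $m>0$, the only preimage of the north pole is $\mathbf K$, where the orientation is negative. If $m<0$, it is $-\mathbf K$, where the orientation is positive. Thus

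$$\mathcal C_-=\operatorname{sgn}m,\qquad \mathcal C_+=-\operatorname{sgn}m .$$

Let $c_\pm(k)$ be unit eigenvectors of $\mathfrak h(k)$, and put $w_\pm(k,z)=W(k,z)c_\pm(k)$. By (5.3), the Floquet–Bloch modes $e^{-i\lambda_\pm z}w_\pm$ solve the continuum equation up to $O(\varepsilon)$. The map $W(k,z)$ is injective, and it is smooth and periodic in $k$. So for every $z$ the lines spanned by $w_\pm$ form bundles with the Chern numbers $\mathcal C_\pm$.

These integers do not depend on our construction. Let $Z=2\pi/\Lambda$. Suppose a unit Bloch function lies within $1/2$ of $\operatorname{Ran}P$ and is an eigenvector of $U(Z,0)$ up to an error $o(|m|Z)$. The multipliers $e^{-i\lambda_\pm Z}$ differ by at least $c|m|Z$. So this function has overlap $o(1)$ with one of $w_\pm(k,0)$, and overlap at least $1/2$ with the other. Any continuous family of such lines over the Brillouin zone is thus isomorphic to one of our two bundles.

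### 6.3. Edge modes

Let $\Gamma^+$ consist of the cells $R=n_1e_1+n_2e_2$ with $n_2\ge0$. It has a zig-zag edge. Theorem 2 applies to $\Gamma^+$, and we mark the corresponding operators with a superscript $+$. After a Bloch transform along the edge, the continuum operators act on a cylinder, and $\mathfrak h^+(k_\parallel)$ is a norm-continuous loop of operators on $l^2(\mathbb N;\mathbb C^2)$.

We use the bulk-edge correspondence in the following form [24–26]. Suppose $\lambda_0$ lies in a gap of a smooth Hermitian matrix function on the two-torus. Then the spectral flow through $\lambda_0$ of its half-space (Toeplitz) operators is $\varsigma\,\mathcal C_-$. The sign $\varsigma=\pm1$ depends only on the orientation of the edge.

Spectral flow is unchanged by a continuous loop of compact perturbations. So it suffices to show that $\mathfrak h^+$ is the Toeplitz operator of $\mathfrak h$ modulo compact operators. We write $\simeq$ for equality modulo compact operators.

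Let $\chi$ be a smooth function of the transverse coordinate. Take it equal to $1$ far inside $\Gamma^+$, and equal to $0$ on a half-plane containing all removed wells. Then $\chi\mathcal K-\mathcal K^+\chi$ is a first-order operator whose coefficients have compact support on the cylinder. The resolvent identity and Rellich's theorem give $\chi\mathcal R\simeq\mathcal R^+\chi$.

Let $\iota$ be the inclusion of $l^2(\mathbb N;\mathbb C^2)$ in $l^2(\mathbb Z;\mathbb C^2)$. Then $\Psi^+=\Psi\iota$, and (3.3) gives $Y^+\simeq Y\iota\simeq\chi Y\iota$. Consequently

$$
(\Psi^+)^*Y^+\simeq\iota^*\Psi^*Y\iota,\qquad (Y^+)^*(\mathcal R^+)^jY^+\simeq\iota^*Y^*\mathcal R^jY\iota\quad(j=1,2).
$$

So $G^+$ and the bracket in (5.2) are Toeplitz operators with the bulk symbols, modulo compact operators. Modulo compact operators, Toeplitz operators with continuous symbols also respect products and continuous functions. Hence $\mathfrak h^+\simeq\iota^*\mathfrak h\iota$, as required.

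By (5.3), each eigenvector of $\mathfrak h^+(k_\parallel)$ in the gap gives a Floquet mode that is square integrable across the edge and solves the continuum equation up to $O(\varepsilon)$. We collect the results of this section.

**Theorem 3.** *Fix $\kappa,\Omega>0$ satisfying (6.1). For large $\ell$, the linear equation (1.1) on the honeycomb lattice has two bands of Floquet–Bloch modes, accurate to $O(\varepsilon)$ in the sense of Theorem 2. Their quasi-energies are $\mu+\lambda_\pm(k)$, given by (6.3) and (1.5). Their Chern numbers are*

$$
\mathcal C_\mp=\pm\operatorname{sgn}M(\bar\kappa,\Omega).
$$

*On a zig-zag edge, the signed number of edge branches crossing the gap is $\varsigma\operatorname{sgn}M(\bar\kappa,\Omega)$.*

### 6.4. Reversal of the Chern numbers

For the Peierls model (1.3) we have $\rho\ll\Lambda$, and the usual high-frequency expansion [9,10] applies. Its second-order term is the sum in (5.5), with $\kappa$ in place of $\bar\kappa$ and without the factor $e^{n\Omega}$. The lower band therefore has Chern number $\operatorname{sgn}M(\kappa,0)$ for every fixed $\Omega$, provided $J_0(\kappa)M(\kappa,0)\neq0$.

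For $0<\kappa\le1$ this number is $+1$. Indeed $J_1(\kappa)\ge7\kappa/16$ and $|J_n(\kappa)|\le(\kappa/2)^n/n!$, so the first term of the series dominates.

To study the continuum value, we use Graf's addition formula [27],

$$\sum_nJ_n(\bar\kappa)^2e^{nw}=I_0\big(2\bar\kappa\sinh(w/2)\big).$$

Differentiate (1.5) in its second argument, apply this formula with $w=s+2\pi i/3$, and integrate. The result is

$$
M(\bar\kappa,\Omega)=M(\bar\kappa,0)+\frac1{\sqrt3}\operatorname{Im}\int_0^\Omega I_0(\xi(s))\,ds,\qquad\xi(s)=\bar\kappa\Big(\sinh\frac s2+i\sqrt3\cosh\frac s2\Big). \tag{6.4}
$$

Here $|M(\bar\kappa,0)|\le\sum_{n\ge1}J_n^2\le1/2$.

Fix $\kappa>0$, let $\Omega\to\infty$, and put $D=\bar\kappa e^{\Omega/2}$. For $s\le\Omega-1$,

$$|I_0(\xi(s))|\le e^{\operatorname{Re}\xi(s)}\le\exp\big(e^{-1/2}\operatorname{Re}\xi(\Omega)\big).$$

On $[\Omega-1,\Omega]$, the quantities $|\xi|$, $|\xi'|$, $|\xi''|$, $\operatorname{Re}\xi$ and $\operatorname{Re}\xi'$ are all comparable to $D$. The arguments of $\xi$ and $\xi'$ tend to $\pi/3$. There we may use $I_0(\xi)=(2\pi\xi)^{-1/2}e^\xi(1+O(1/D))$, and one integration by parts gives

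$$
\int_0^\Omega I_0(\xi(s))\,ds=\frac{e^{\xi}}{\sqrt{2\pi\xi}\;\xi'}\bigg|_{s=\Omega}\big(1+O(1/D)\big).
$$

The modulus of this expression tends to infinity. Its argument is $\operatorname{Im}\xi(\Omega)-\pi/2+o(1)$, and $\operatorname{Im}\xi(\Omega)=\sqrt3\,\kappa\sinh\Omega/\Omega$. Finally, the values of $\Omega$ with $J_0(\bar\kappa)=0$ form a discrete set. This proves our last result.

**Theorem 4.** *For every fixed $\kappa>0$ there is a positive function $\mathcal A(\Omega)\to\infty$ such that*

$$
M(\bar\kappa,\Omega)=-\mathcal A(\Omega)\Big[\cos\Big(\sqrt3\,\kappa\,\frac{\sinh\Omega}{\Omega}\Big)+o(1)\Big]\qquad(\Omega\to\infty).
$$

*Hence each of the values $\mathcal C_-=\pm1$ occurs in Theorem 3 on infinitely many intervals of $\Omega$. In particular, for every $0<\kappa\le1$ there are infinitely many intervals of $\Omega$ on which, for large $\ell$, the Chern numbers and the edge chirality of (1.1) are opposite to those of (1.3).*

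Two remarks are in order.

(a) The reversal does not require a large change in the averaged coupling. Let $\Omega\to\infty$ with $\bar\kappa^2e^\Omega/4=15$. Then $\kappa\to0$ and $\bar\kappa\to0$, so both $J_0$ factors tend to $1$. By dominated convergence in (1.5),

$$
2M\to15-\frac{15^2}{2\,(2!)^2}+\frac{15^4}{4\,(4!)^2}-\frac{15^5}{5\,(5!)^2}+\frac{15^7}{7\,(7!)^2}-\cdots .
$$

The five displayed terms sum to less than $-0.7$. The remaining terms alternate and decrease, starting with a negative one. So $\mathcal C_-=-1$, while the Peierls model gives $+1$.

(b) In all of these cases $\Lambda/\delta\to0$, $\rho/\Lambda\to0$ and $|A'|\to0$. The conditions that the driving be weak, fast compared with the coupling, and slow compared with the gap to higher modes are therefore not enough to justify (1.3). One also needs $\Lambda\tau\ll1$.

## 7. Conclusions

The tight-binding description of helical waveguide arrays was derived from the continuum NLS equation, with error bounds that are uniform in the geometry of the array. The Peierls model is the limit of small $\Lambda\tau$. Outside this limit, the tail of each orbital samples the driving at complex values of $z$. This rescales the phases at first order and weights the sidebands by $e^{n\Omega}$ at second order. On the honeycomb lattice the result is the gap formula (1.5) and an infinite sequence of topological transitions that the Peierls model does not have.

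The analysis assumes identical radial guides of compact support on a common circular helix. The limit $\ell\to\infty$ is taken at fixed $\kappa$ and $\Omega$ in Theorems 2–4, and no numerical threshold for $\ell$ is claimed. Those theorems are linear. They concern modes that persist over distances of order $1/\varepsilon$, longer than any power of $1/\rho$, rather than exact eigenmodes. Extending the nonlinear theory to the distance $\Lambda/\rho^2$, on which the topological gap is resolved, remains open.
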